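\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}{\mathbb{B}^d}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\ka}{\kappa}
\newcommand{\qb}{q^{\mathrm{B}}_\kappa}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A short construction of the Born approximation]{A short construction
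of the Born approximation for the fixed energy Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maci\`a, Mero\~no and S\'anchez-Mendoza proved that a radial potential in the
ball has a Born approximation at any fixed energy, and computed its Fourier
transform from the Dirichlet-to-Neumann map. We give a short proof of this
theorem that needs no inverse spectral theory. Existence follows from one
contraction and one geometric series in the Banach algebra of Hausdorff moment
sequences, and the Fourier formula from Parseval's identity. The proof also
covers complex potentials and energies. As a by-product, the known H\"older
stability of the potential in terms of its Born approximation improves to
Lipschitz stability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the article}
Let $\B$ be the unit ball of $\R^d$, $d\ge2$, let $q$ be a potential on $\B$,
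and suppose that $\ka\in\C$ is not a Dirichlet eigenvalue of $-\Delta+q$. The
Dirichlet-to-Neumann (DtN) map $\Lambda_{q,\ka}$ sends a function $f$ on $\Sp$
to the normal derivative of the solution of
\begin{equation}\label{eq:bvp}
 (-\Delta+q-\ka)u=0\quad\text{in }\B,\qquad u|_{\Sp}=f.
\end{equation}
The fixed energy Calder\'on problem is to invert the map
$\Phi^\ka:q\mapsto\Lambda_{q,\ka}-\Lambda_{0,\ka}$. This map is injective in
great generality \cite{SU,Na,No,Bu}, but its inverse is only logarithmically
stable, even under a priori bounds \cite{Al,Man}. Following Calder\'on
\cite{Ca}, one often solves instead the linear equation
\begin{equation}\label{eq:born}
 \mathrm{d}\Phi^\ka_0(\qb)=\Lambda_{q,\ka}-\Lambda_{0,\ka}.
\end{equation}
A solution $\qb$ is called the \emph{Born approximation} of $q$. The difficulty
is to show that the right-hand side lies in the range of the differential.

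For radial potentials and $\ka=0$, a formula for $\qb$ was derived in
\cite{BCMM}, and existence was proved in \cite{DMMN}. The theorem at an
arbitrary real energy is due to Maci\`a, Mero\~no and S\'anchez-Mendoza
\cite[Theorem~1]{MMS}; see \cite{DMMN2,CMMS} for later results on
conductivities. The proof in \cite{MMS}, which is the only one we know for
$\ka\neq0$, passes to a Schr\"odinger operator on the half-line. It takes as
input the existence of Simon's $A$-amplitude \cite{Si}, in the form obtained by
the boundary control method in \cite{AMR}, and a theorem of Ramm and Simon
\cite{RS}. The $A$-amplitude is then adapted to the energy $\ka$ by two
Volterra operators built from the Gelfand--Levitan--Marchenko kernel.

Our proof uses none of these results. It rests on the fact that sequences of
moments of order $\ell\ge N$ form a Banach algebra $\cM$ under termwise
multiplication, in which the sequence $1/\ell$ has norm $1/N$. Thus $1/N$ is a
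small parameter, whatever the size of $q$ and $\ka$. There are three steps.
\begin{enumerate}[i)]
\item \textbf{DtN eigenvalues are moments.} The eigenvalues are boundary values
of solutions of a Riccati equation. For large $N$, this equation is solved in
$\cM$ by the contraction principle (Proposition~\ref{prop:riccati}).
\item \textbf{The energy is a small perturbation.} For large $N$, the power
series of the Bessel functions shows that the moments at energy $\ka$ differ
from the usual ones by an operator of norm at most $1/2$ on $\cM$
(Proposition~\ref{prop:energy}).
\item \textbf{Low moments and Fourier transform.} The first $N$ moments are
adjusted with derivatives of the Dirac mass. Uniqueness and the Fourier formula
follow from Parseval's identity on the sphere
(Proposition~\ref{prop:fourier}).
\end{enumerate}

Several ingredients come from earlier work. The product of moment sequences
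goes back to Hausdorff \cite{Ha}. Riccati equations underlie layer stripping
\cite{SCII,Sy}, and were solved in Hardy spaces of the spectral parameter in
\cite{SWG}. Written in terms of densities, our fixed point equation is an
integrated form of Simon's $A$-equation \cite[(1.28)]{Si}, whose radial version
is used for reconstruction in \cite{DMMN}. In those two works the equation is
derived once the amplitude is known to exist; here it produces the amplitude.
The plan of treating zero energy first, changing the kernel, and regularizing
at the origin is that of \cite{MMS}, and our operator $\Id+R$ is their
$\mathcal G_\ka$ in other variables. Pairing the expansions of two exponentials,
as in Section~\ref{sec:fourier}, is the method of \cite{BCMM,MMS}. What we add
is the observation that, in $\cM$, both i) and ii) reduce to elementary
small-norm arguments.

\subsection{Statement of the main results}
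Throughout, $1<p\le\infty$ and $p\ge d/2$. Functions may be complex-valued, and
a radial function is identified with its profile. Let $X_{p,\ka}$ be the set of
$q\in L^p_\rad(\B)$ for which $\ka$ is not a Dirichlet eigenvalue of
$-\Delta+q$. For such $q$, the map $\Lambda_{q,\ka}$ commutes with orthogonal
transformations, so it acts as a scalar $\lambda_\ell[q,\ka]$ on the space
$\gH_\ell$ of spherical harmonics of degree $\ell$. We write $\cP_\ell$ for the
orthogonal projection onto $\gH_\ell$ and $Z_\ell(\omega\cdot\theta)$ for its
kernel. The zonal function $Z_\ell$ is a real polynomial of degree $\ell$ with
the parity of $\ell$.

For $Y\in\gH_\ell$, the function $\psi_\ell(|x|)Y(x/|x|)$ is a smooth solution
of $(-\Delta-\ka)u=0$, where
\begin{equation}\label{eq:psi}
 \psi_\ell(r):=r^\ell\sum_{n=0}^\infty\frac{(-\ka r^2/4)^n}{n!}
 \prod_{j=0}^{n-1}\frac1{\ell+d/2+j}.
\end{equation}
With $\nu_d:=(d-2)/2$ and $c_\ell:=2^{-\ell-\nu_d}/\Gamma(\ell+d/2)$, one has
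\begin{equation}\label{eq:phi}
 \varphi_\ell(\sqrt\ka\,r)=c_\ell(\sqrt\ka)^\ell\psi_\ell(r),
 \qquad\text{where }\varphi_\ell(z):=z^{-\nu_d}J_{\ell+\nu_d}(z).
\end{equation}
Since $\psi_\ell(r)^2$ is an entire function of $r^2$, a compactly supported
radial distribution $f\in\cE'_\rad(\R^d)$ has well-defined \emph{$\ka$-moments}
\[
 s_\ell[f]:=\frac1{|\Sp|}\big\langle f,\psi_\ell(|\cdot|)^2\big\rangle,
 \qquad \ell\ge0.
\]
By \cite[Section~1.2]{MMS}, equation \eqref{eq:born} is the moment problem
$s_\ell[\qb]=\mu_\ell$, where
\begin{equation}\label{eq:mu}
 \mu_\ell:=\big(\lambda_\ell[q,\ka]-\lambda_\ell[0,\ka]\big)\psi_\ell(1)^2
 =\lambda_\ell[q,\ka]\psi_\ell(1)^2-\psi_\ell'(1)\psi_\ell(1).
\end{equation}
The last expression serves as the definition when $\ka$ is a Dirichlet
eigenvalue of $-\Delta$. Solutions are sought in
$\cB_d:=L^1_\rad(\B)+\cE'_\rad(\B)$, viewed inside $\cE'_\rad(\R^d)$ through
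extension by zero. Finally, put $e_\zeta(x):=e^{\zeta\cdot x}$,
$\cF f(\xi):=\langle f,e_{-i\xi}\rangle$, and
\[
 W_\ell(\xi):=(2\pi)^dc_\ell^2\,\ka^\ell
 Z_\ell\Big(1-\frac{|\xi|^2}{2\ka}\Big).
\]
This is a polynomial in $\ka$ and $|\xi|^2$, so it is also defined at $\ka=0$.

\begin{main-theorem}\label{thm:main}
Let $\ka\in\C$ and $q\in X_{p,\ka}$. There is exactly one $\qb\in\cB_d$ such
that
\begin{equation}\label{eq:moments}
 s_\ell[\qb]=\mu_\ell\qquad\text{for all }\ell\ge0.
\end{equation}
In $\B\setminus\{0\}$ it is a function $F$, with $|x|^{2N}F\in L^1(\B)$ for
some $N$. Its Fourier transform is
\begin{equation}\label{eq:series}
 \cF\qb(\xi)=\sum_{\ell=0}^\infty\mu_\ell W_\ell(\xi),\qquad \xi\in\R^d.
\end{equation}
If, moreover, $\ka$ is not a Dirichlet eigenvalue of $-\Delta$, then
\begin{equation}\label{eq:cgo}
 \cF\qb(\xi)=\int_{\Sp}e_{\zeta_1}\,
 (\Lambda_{q,\ka}-\Lambda_{0,\ka})e_{\zeta_2}\dd\omega
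\end{equation}
whenever $\zeta_1,\zeta_2\in\C^d$ satisfy
\begin{equation}\label{eq:zeta}
 \zeta_1+\zeta_2=-i\xi,\qquad
 \zeta_1\cdot\zeta_1=\zeta_2\cdot\zeta_2=-\ka.
\end{equation}
\end{main-theorem}

\begin{remark}
The moments in \cite{MMS} are taken against $\varphi_\ell(\sqrt\ka|x|)^2$, so
by \eqref{eq:phi} they equal $c_\ell^2\ka^\ell s_\ell$. For real $q$ and real
$\ka\ne0$, Theorem~\ref{thm:main} therefore gives precisely
\cite[Theorem~1]{MMS}. At $\ka=0$ the factor $\ka^\ell$ has to be divided out
for the moments to determine $\qb$. Our normalization does this, and gives the
Hausdorff moment problem of \cite{DMMN}.
\end{remark}

The same construction yields a stability estimate, which is not needed for
Theorem~\ref{thm:main}. Write $U_b:=\{x:b<|x|<1\}$.

\begin{main-theorem}\label{thm:lip}
Let $\ka\in\C$, $0<b<1$ and $L>0$. There is $C=C(d,p,\ka,b,L)$ such that all
$q_1,q_2\in X_{p,\ka}$ with $\norm{q_j}_{L^p(U_b)}\le L$ satisfy
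\[
 C^{-1}\norm{q_1-q_2}_{L^1(U_b)}
 \le\norm{q^{\mathrm B}_{1,\ka}-q^{\mathrm B}_{2,\ka}}_{L^1(U_b)}
 \le C\norm{q_1-q_2}_{L^1(U_b)}.
\]
\end{main-theorem}

This contains the local uniqueness and stability result
\cite[Theorem~3]{MMS}, with the H\"older exponent $1/(p'+1)$ replaced by $1$.
We do not revisit the finer regularity properties of $\qb$ or its high-energy
limit \cite[Theorems~2 and~4]{MMS}.

\section{Radial Dirichlet-to-Neumann maps}\label{sec:dtn}

The eigenvalues of the DtN map can be read off from any small solution of a
Riccati equation.

\begin{lemma}\label{lem:dtn}
Let $q\in L^p_\rad(\B)$, $V:=q-\ka$ and $\ell\ge2$. Suppose that
$\alpha:(0,1]\to\C$ is continuous, that $|\alpha|\le\ell/2$, and that
\begin{equation}\label{eq:ric}
 \alpha(r)=\int_0^1\rho^{2\ell+d-2}
 \big((r\rho)^2V(r\rho)-\alpha(r\rho)^2\big)\frac{\mathrm d\rho}\rho,
 \qquad 0<r\le1.
\end{equation}
\begin{enumerate}[i)]
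\item If $q\in X_{p,\ka}$, then $\lambda_\ell[q,\ka]=\ell+\alpha(1)$.
\item If $q=0$, then $\psi_\ell'(1)=(\ell+\alpha(1))\psi_\ell(1)$, for every
$\ka\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m:=2\ell+d-2$. Equation \eqref{eq:ric} says that
$r^m\alpha(r)=\int_0^r(t^2V-\alpha^2)t^{m-1}\dd t$. Hence $\alpha$ is locally
absolutely continuous and $r\alpha'+m\alpha+\alpha^2=r^2V$. The function
\[
 u(r):=r^\ell\exp\Big(-\int_r^1\alpha(t)\frac{\mathrm dt}t\Big)
\]
satisfies $u(1)=1$ and $ru'=(\ell+\alpha)u$, and therefore
\begin{equation}\label{eq:ode}
 (r\partial_r)^2u+(d-2)\,r\partial_ru=\big(\ell(\ell+d-2)+r^2V\big)u.
\end{equation}
Since $|\alpha|\le\ell/2$, we have $|u|\le r^{\ell/2}\le r$, and $u'$ is
bounded.

For $Y\in\gH_\ell$, the function $U(x):=u(|x|)Y(x/|x|)$ is thus Lipschitz, and
by \eqref{eq:ode} it solves $(-\Delta+V)U=0$ away from the origin. In Green's
formula on $\{\varepsilon<|x|<1\}$, with a smooth test function, the term on
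the inner sphere is $O(\varepsilon^{d-1})$. So $U$ is the $H^1$ solution of
\eqref{eq:bvp} with $f=Y$, and its normal derivative is
$u'(1)Y=(\ell+\alpha(1))Y$. This proves i).

If $q=0$, then $\psi_\ell$ also solves \eqref{eq:ode}. The Wronskian
$r^{d-1}(u\psi_\ell'-u'\psi_\ell)$ is constant and tends to $0$ as $r\to0$.
Evaluating it at $r=1$ gives ii).
\end{proof}

\section{Fourier representation formulas}\label{sec:fourier}

We use one classical fact, the expansion of a plane wave
\cite[Section~11.5]{Wa} (for $d=2$, the Jacobi--Anger formula):
\begin{equation}\label{eq:plane}
 e^{it\theta\cdot\omega}=(2\pi)^{d/2}\sum_{\ell=0}^\infty
 i^\ell\varphi_\ell(t)Z_\ell(\theta\cdot\omega),
 \qquad t>0,\quad\theta,\omega\in\Sp.
\end{equation}

\begin{lemma}\label{lem:pair}
If \eqref{eq:zeta} holds and $r\in\C$, then
\[
 \int_{\Sp}\cP_\ell e_{r\zeta_1}\,\cP_\ell e_{r\zeta_2}\dd\omega
 =W_\ell(\xi)\,\psi_\ell(r)^2.
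\]
\end{lemma}

\begin{proof}
By the parity of $Z_\ell$, the function
$H(x,y):=|x|^\ell|y|^\ell Z_\ell\big(\frac{x\cdot y}{|x||y|}\big)$ is a
polynomial in $x\cdot y$ and $(x\cdot x)(y\cdot y)$, so it extends to complex
vectors. We have
\[
 \cP_\ell e_{r\zeta}=(2\pi)^{d/2}c_\ell\,\psi_\ell(r)H(\cdot,\zeta),\qquad
 \int_{\Sp}H(\omega,\zeta_1)H(\omega,\zeta_2)\dd\omega=H(\zeta_1,\zeta_2),
\]
where $\psi_\ell$ is taken at energy $-\zeta\cdot\zeta$. Indeed, the first
identity is \eqref{eq:plane} when $r>0$ and $\zeta\in i\R^d$, and the second is
$\cP_\ell^2=\cP_\ell$ when $\zeta_1,\zeta_2$ are real. Both extend to all
complex values because their two sides are entire. Under \eqref{eq:zeta} we
have $(\zeta_1\cdot\zeta_1)(\zeta_2\cdot\zeta_2)=\ka^2$ and
$\zeta_1\cdot\zeta_2=\ka-|\xi|^2/2$, whence
$(2\pi)^dc_\ell^2H(\zeta_1,\zeta_2)=W_\ell(\xi)$.
\end{proof}

\begin{proposition}\label{prop:fourier}
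For every $f\in\cE'_\rad(\R^d)$ and $\xi\in\R^d$,
\[
 \cF f(\xi)=\sum_{\ell=0}^\infty s_\ell[f]\,W_\ell(\xi).
\]
In particular, $f$ is determined by its $\ka$-moments.
\end{proposition}

\begin{proof}
The vectors $-\frac i2\xi\pm\sqrt{|\xi|^2/4-\ka}\;\eta$, with $\eta$ a unit
vector orthogonal to $\xi$, satisfy \eqref{eq:zeta}. Since $\cP_\ell$ commutes
with conjugation, Parseval's identity and Lemma~\ref{lem:pair} give
Gegenbauer's addition formula in the form
\begin{equation}\label{eq:add}
 \int_{\Sp}e^{-ir\xi\cdot\omega}\dd\omega
 =\sum_{\ell=0}^\infty W_\ell(\xi)\,\psi_\ell(r)^2,\qquad r\in\C.
\end{equation}
The tail $\ell\ge n$ is bounded by the product of the norms
$\norm{\sum_{\ell\ge n}\cP_\ell e_{r\zeta_j}}_{L^2(\Sp)}$, $j=1,2$. These are
continuous in $r$ and decrease to $0$, so by Dini's theorem the series
converges locally uniformly in $\C$. Its terms are entire functions of $r^2$.
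Substituting $r^2=x\cdot x$, we obtain a series of entire functions of $x$ that
converges locally uniformly in $\C^d$, and hence in $C^\infty(\R^d)$. We may
therefore apply $f$ term by term. For $r=|x|$, the left-hand side of
\eqref{eq:add} is $|\Sp|$ times the average of $e_{-i\xi}$ over rotations. As
$f$ is radial, its value on this function is $|\Sp|\,\cF f(\xi)$.
\end{proof}

\section{Moment sequences and the Born approximation}\label{sec:moments}

\subsection{The algebra of moment sequences}
Fix an integer $N\ge1$. Let $\cM$ be the space of sequences
$a=(a_\ell)_{\ell\ge N}$ of the form
\[
 a_\ell=\int_0^1f(t)\,t^{2\ell+d-1}\dd t,\qquad\text{with}\qquad
 \norm a:=\int_0^1|f(t)|\,t^{2N+d-1}\dd t<\infty.
\]
Polynomials in $t^2$ are dense in $C([0,1])$, so $a$ determines $f$. We call
$f$ the \emph{density} of $a$ and write $a=\widehat f$. Thus $\cM$ is a copy of
a weighted $L^1$ space, and $|a_\ell|\le\norm a$. In particular, $\cM$-valued
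(Bochner) integrals can be computed term by term.

\begin{lemma}\label{lem:algebra}
Let $a,\tilde a\in\cM$.
\begin{enumerate}[i)]
\item The termwise product $a\tilde a$ is in $\cM$, and
$\norm{a\tilde a}\le\norm a\norm{\tilde a}$.
\item For $0<\rho\le1$, the sequence
$D_\rho a:=(\rho^{2\ell+d-2}a_\ell)_\ell$ is in $\cM$, depends continuously on
$(\rho,a)$, and has norm $\rho^{2N+d-2}\norm a$.
\item For $c\ge0$, the sequence $(1/(\ell+c))_\ell$ is in $\cM$ and has norm
at most $1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ and $\tilde a$ have densities $f$ and $\tilde f$, the densities of the
three sequences are
\begin{equation}\label{eq:densities}
 \int_t^1f(s)\tilde f(t/s)\frac{\mathrm ds}s,\qquad
 \rho^{-2}f(t/\rho)\mathbf 1_{(0,\rho)}(t),\qquad 2t^{2c-d}.
\end{equation}
This and the norm bounds follow from Fubini's theorem and a change of
variables. The continuity in ii) is that of dilations in $L^1$.
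\end{proof}

\subsection{The Riccati equation in the algebra}
For $V\in L^p_\rad(\B)$, H\"older's inequality and $p\ge d/2$ give
\begin{equation}\label{eq:star}
 \norm V_*:=\sup_{0<r\le1}\int_0^1r^2|V(rt)|\,t^{d-1}\dd t
 \le C_{d,p}\sup_{0<r\le1}r^{2-d/p}\norm V_{L^p(\B)}
 =C_{d,p}\norm V_{L^p(\B)}.
\end{equation}
Let $g(r)\in\cM$ be the sequence with density $t\mapsto r^2V(rt)$. Then
$g:(0,1]\to\cM$ is continuous and $\norm{g(r)}\le\norm V_*$. The equations
\eqref{eq:ric} for $\ell\ge N$ are the components of the single equation
\begin{equation}\label{eq:fix}
 a(r)=g(r)-\int_0^1D_\rho\big(a(r\rho)^2\big)\frac{\mathrm d\rho}\rho,
 \qquad 0<r\le1.
\end{equation}

\begin{proposition}\label{prop:riccati}
If $K\ge\norm V_*$ and $N\ge4K$, then \eqref{eq:fix} has a unique continuous
solution $a:(0,1]\to\cM$ with $\sup_r\norm{a(r)}\le2K$.
\end{proposition}

\begin{proof}
Consider the closed ball of radius $2K$ in the Banach space of bounded
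continuous maps $(0,1]\to\cM$. For $a$ in this ball, the right-hand side of
\eqref{eq:fix} is continuous in $r$ by dominated convergence. By
Lemma~\ref{lem:algebra} and $\int_0^1\rho^{2N+d-3}\dd\rho\le1/(2N)$, its norm is
at most
\[
 K+\frac{(2K)^2}{2N}\le2K.
\]
Since $\norm{a^2-\tilde a^2}\le4K\norm{a-\tilde a}$ on the ball, its Lipschitz
constant with respect to $a$ is at most $4K/(2N)\le1/2$. The contraction
principle applies.
\end{proof}

\subsection{From Hausdorff moments to \texorpdfstring{$\ka$}{kappa}-moments}

\begin{proposition}\label{prop:energy}
Let $N\ge2|\ka|$.
\begin{enumerate}[i)]
\item For $\ell\ge N$ one has $\psi_\ell(r)^2=r^{2\ell}(1+k_\ell(r))$, where
$k:[0,1]\to\cM$ is continuous and $\norm{k(r)}\le1/2$.
\item For each $a\in\cM$ there is a unique $\widehat F\in\cM$ such that
\begin{equation}\label{eq:high}
 \int_0^1F(r)\,\psi_\ell(r)^2\,r^{d-1}\dd r=a_\ell
 \qquad\text{for all }\ell\ge N.
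\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:algebra}, the term of index $n\ge1$ in the sum \eqref{eq:psi}
is an element of $\cM$ of norm at most $(|\ka|/4N)^n/n!$. Hence
$\psi_\ell(r)=r^\ell(1+h_\ell(r))$, where $h:[0,1]\to\cM$ is continuous and
$\norm{h(r)}\le e^{|\ka|/4N}-1$. Then $k:=2h+h^2$ satisfies
$\norm{k(r)}\le e^{1/4}-1\le1/2$, which proves i).

By i), equation \eqref{eq:high} reads $(\Id+R)\widehat F=a$, where
\begin{equation}\label{eq:R}
 R\widehat F:=\int_0^1F(r)\,D_r\big(k(r)\big)\,r\dd r,\qquad
 \norm{R\widehat F}\le\frac12\int_0^1|F(r)|\,r^{2N+d-1}\dd r
 =\frac12\norm{\widehat F}.
\end{equation}
So $\Id+R$ is invertible on $\cM$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $K$ and an integer $N$ with
\begin{equation}\label{eq:KN}
 K\ge\max\{1,|\ka|,\norm{q-\ka}_*\},\qquad N\ge4K.
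\end{equation}
Let $a$ and $a^0$ be the solutions given by Proposition~\ref{prop:riccati} for
$V=q-\ka$ and $V=-\ka$. For $\ell\ge N$, their components are bounded by
$2K\le\ell/2$, so Lemma~\ref{lem:dtn} applies and \eqref{eq:mu} becomes
\[
 \mu_\ell=\big(a_\ell(1)-a^0_\ell(1)\big)\psi_\ell(1)^2
 =\big(1+k_\ell(1)\big)\big(a_\ell(1)-a^0_\ell(1)\big).
\]
Thus $(\mu_\ell)_{\ell\ge N}\in\cM$. Proposition~\ref{prop:energy} provides a
radial function $F$, with $|x|^{2N}F\in L^1(\B)$, such that
\begin{equation}\label{eq:F}
 (\Id+R)\widehat F=\big(1+k(1)\big)\big(a(1)-a^0(1)\big).
\end{equation}
In other words, the $\ka$-moments of $F$ of order $\ell\ge N$ are the numbers
$\mu_\ell$.

We now regularize $F$ at the origin, as in \cite[Chapter~I]{GS}. Let $T\phi$ be
the Taylor polynomial of degree $2N-1$ of $\phi\in C^\infty(\R^d)$ at $0$. For
constants $\gamma_0,\dots,\gamma_{N-1}$, set
\[
 \langle\qb,\phi\rangle:=\int_{\B}F\,(\phi-T\phi)\dd x
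 +\sum_{j=0}^{N-1}\gamma_j\,\Delta^j\phi(0).
\]
Since $|\phi-T\phi|\le C\norm\phi_{C^{2N}(\overline{\B})}|x|^{2N}$ in $\B$,
this defines a distribution. It is radial and equals $F\mathbf 1_{\B}$ away
from the origin, so it belongs to $\cB_d$.

Recall that $\psi_\ell(|x|)^2=|x|^{2\ell}+O(|x|^{2\ell+2})$. For $\ell\ge N$,
the Taylor polynomial and the finite sum vanish on this function, so
$s_\ell[\qb]=\mu_\ell$. For $\ell<N$, the equations $s_\ell[\qb]=\mu_\ell$ form
a linear system for the $\gamma_j$. It is triangular and invertible, because
$\Delta^j\big(\psi_\ell(|\cdot|)^2\big)(0)$ vanishes for $j<\ell$ and equals
$\Delta^\ell|x|^{2\ell}\ne0$ for $j=\ell$. Solving it, we obtain
\eqref{eq:moments}. Uniqueness and \eqref{eq:series} follow from
Proposition~\ref{prop:fourier}.

Finally, suppose that $\ka$ is not a Dirichlet eigenvalue of $-\Delta$. For
$\ell\ge N$, the eigenvalues of $\Lambda_{q,\ka}-\Lambda_{0,\ka}$ are
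$a_\ell(1)-a^0_\ell(1)$, so this operator is bounded on $L^2(\Sp)$. By
Parseval's identity and Lemma~\ref{lem:pair} with $r=1$, the right-hand side of
\eqref{eq:cgo} is
\[
 \sum_{\ell=0}^\infty\big(\lambda_\ell[q,\ka]-\lambda_\ell[0,\ka]\big)
 \psi_\ell(1)^2\,W_\ell(\xi)=\sum_{\ell=0}^\infty\mu_\ell W_\ell(\xi)
 =\cF\qb(\xi).
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lip}}
The argument is a quantitative version of Simon's proof of local uniqueness
\cite[Section~7]{Si}. Note that \eqref{eq:fix} and \eqref{eq:F} define $F$ for
every $q\in L^p_\rad(\B)$, with no spectral hypothesis. Moreover, $F$ does not
depend on the choice of $K$ and $N$ in \eqref{eq:KN}: enlarging them preserves
both equations and the bound on $a$, and the solutions are unique.

Let $q_1,q_2\in L^p_\rad(\B)$, let $K,N$ satisfy \eqref{eq:KN} for both, and
let $g^j,a^j,F_j$ be the corresponding objects. On $\cM$ we use the seminorm
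$[\widehat f\,]:=\int_b^1|f|\,t^{2N+d-1}\dd t$. By \eqref{eq:densities} and
\eqref{eq:R},
\begin{equation}\label{eq:semi}
 [a\tilde a]\le[a]\norm{\tilde a},\qquad
 [D_ra]=0\ \text{ for }r\le b,\qquad [Ra]\le\tfrac12[a].
\end{equation}

Put $w(r):=D_r(a^1(r)-a^2(r))$ and $v(r):=D_r(g^1(r)-g^2(r))$. The density of
$v(r)$ is $(q_1-q_2)\mathbf 1_{(0,r)}$. Applying $D_r$ to \eqref{eq:fix} and
subtracting, we get
\begin{equation}\label{eq:w}
 w(r)=v(r)-\int_0^rE(t)\frac{\mathrm dt}t,\qquad
 E:=w\,(a^1+a^2),\qquad [E(t)]\le4K[w(t)].
\end{equation}
Since $[v(r)]\le[v(1)]$ and $[w(t)]=0$ for $t\le b$, Gronwall's inequality on
$[b,1]$ gives $[w(1)]\le b^{-4K}[v(1)]$.

For the converse bound, \eqref{eq:w} implies
\[
 w(r)+\big(v(1)-v(r)\big)=w(1)+\int_r^1E(t)\frac{\mathrm dt}t.
\]
The two terms on the left have densities carried by $(0,r)$ and $(r,1)$,
respectively. Therefore $z(r):=[w(r)]+[v(1)-v(r)]$ satisfies
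$z(r)\le[w(1)]+4K\int_r^1z(t)\dd t/t$. Gronwall's inequality now gives
$[v(1)]=z(b)\le b^{-4K}[w(1)]$.

By \eqref{eq:F}, $(\Id+R)(\widehat F_1-\widehat F_2)=(1+k(1))w(1)$. By
\eqref{eq:semi}, both $\Id+R$ and multiplication by $1+k(1)$ change the
seminorm by a factor between $1/2$ and $3/2$. As $b^{2N}\le t^{2N}\le1$ on
$(b,1)$, we conclude that
\begin{equation}\label{eq:bilip}
 C^{-1}\norm{q_1-q_2}_{L^1(U_b)}\le\norm{F_1-F_2}_{L^1(U_b)}
 \le C\norm{q_1-q_2}_{L^1(U_b)},\qquad C:=3b^{-4K-2N}.
\end{equation}
In particular, $F_j|_{U_b}$ is unchanged when $q_j$ is replaced by
$q_j\mathbf 1_{U_b}$. After this replacement, \eqref{eq:star} allows us to
choose $K$ and $N$ depending only on $d,p,\ka$ and $L$. Then \eqref{eq:bilip}
is the assertion of the theorem.\qed

\end{document}
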